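# A short proof of scattering for the radial $\dot H^{1/2}$-critical wave equation with a cubic convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao, Zhang and Zheng proved that a radial solution of $u_{tt}-\Delta u\pm(|x|^{-3}*u^2)u=0$ in dimension $d\ge4$ is global and scatters if it stays bounded in $\dot H^{1/2}\times\dot H^{-1/2}$. We derive this theorem from one monotonicity formula, applied directly to the given solution. The proof uses no concentration compactness, no gain of regularity and no conservation law. It treats both signs and all dimensions $d\ge 4$ at once, and it bounds the scattering norm polynomially in the critical norm.

## 1. Introduction

Let $d\ge4$ and $\mu=\pm1$. We consider real-valued solutions of
$$
u_{tt}-\Delta u+\mu N(u)=0,\qquad N(u)=(|x|^{-3}*u^2)\,u,\qquad x\in\mathbb R^d. \tag{1}
$$
Write $\vec u=(u,u_t)$ and $\mathcal H=\dot H^{1/2}\times\dot H^{-1/2}$. Let $V(t)$ be the free wave group, which is unitary on $\mathcal H$, and put
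$$
q=\frac{2(d+1)}{d-1},\qquad q'=\frac{2(d+1)}{d+3}.
$$
As in [MZZ], a *solution* on an interval $I$ is a function $u$ that satisfies Duhamel's formula, with $\vec u\in C(I;\mathcal H)$ and $u\in L^q(J\times\mathbb R^d)$ for every compact interval $J\subset I$. It is *maximal* if it has no extension to a larger interval.

**Theorem.** *Let $d\ge4$ and $\mu=\pm1$. Let $u$ be a radial solution of (1) on $I$ with $M:=\sup_{t\in I}\|\vec u(t)\|_{\mathcal H}<\infty$.*

*(a) With a constant $C$ depending only on $d$,*
$$
\int_I\!\int_{\mathbb R^d}\frac{u^2}{|x|^2}\,dx\,dt\le CM^2(1+M^2),\qquad 
\int_I\!\int_{\mathbb R^d}|u|^q\,dx\,dt\le CM^q(1+M^2).
$$

*(b) If $u$ is maximal, then $I=\mathbb R$, and there are $\vec u_\pm\in\mathcal H$ such that $\|\vec u(t)-V(t)\vec u_\pm\|_{\mathcal H}\to0$ as $t\to\pm\infty$.*

### Previous work

Part (b) is the main theorem of Miao, Zhang and Zheng [MZZ, Theorem 1.1]. Theirs is the only earlier proof I know. It follows the method of Kenig and Merle [KM], in the form that Dodson and Lawrie [DL] developed for the radial cubic wave equation on $\mathbb R^3$.

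In that proof, profile decomposition and stability theory produce a minimal counterexample, which is reduced to a soliton-like solution or a frequency cascade. Three rounds of the double Duhamel argument raise the regularity to $\dot H^{2/3}$, then to $\dot H^1$, and, for the soliton, to $\dot H^2$. Energy conservation, a localized virial identity and a blow-up theorem for non-positive energy then give a contradiction. The argument yields no explicit bound.

For the conformal power nonlinearity with the defocusing sign and radial data, Dodson has proved scattering without an a priori bound [D2], and polynomial bounds for data in a critical Besov space [D1]. Those results do not cover (1).

### What is new

The estimates in (a) and their proof are new. Part (b) follows from them in a few lines, and none of the steps listed above is needed.

The starting point is the group of dilations that preserves the potential energy $\langle N(u),u\rangle$, where $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing:
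$$
D_yu(x)=e^{ay}u(e^yx),\qquad a=\frac d2-\frac34 .
$$
Its generator $\Lambda=x\cdot\nabla+a$ satisfies $\langle N(u),\Lambda u\rangle=0$. So, formally and for either sign $\mu$,
$$
\frac d{dt}\langle u_t,4\Lambda u\rangle=-3\|u_t\|_{L^2}^2-\|\nabla u\|_{L^2}^2. \tag{2}
$$
The quantity $\langle u_t,\Lambda u\rangle$ is scale invariant, but $M$ does not control it, because $\Lambda$ is unbounded. We therefore replace $4\Lambda$ by an average $T$ of difference quotients of $D_y$, with step of size about $1/L$.

The operator $T$ has norm $O(L)$ on $\dot H^{1/2}$ (Lemma 3). The two linear terms keep their signs (Lemma 4). The nonlinear term is $O(M^2/L)$ times a quantity that the linear terms control (Lemma 5). Taking $L\sim1+M^2$ proves (a).

Several ingredients have precedents. Identity (2) is a combination of the virial identity used in [DL, MZZ] and the identity for $\frac d{dt}\langle u,u_t\rangle$ used by Levine [L]. Soffer [So] used bounded functions of the dilation generator as multipliers for linear equations, and Liu and Soffer [LS] used them for nonlinear Schrödinger equations. Truncating a multiplier and estimating the error by symmetrization is in the spirit of the $I$-method [CKSTT]. We use no result from these papers.

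### Tools and conventions

We use the Sobolev, Hardy and Hardy–Littlewood–Sobolev inequalities, interpolation of $L^2$-based Sobolev spaces, and two further classical facts.

* **Strichartz's estimate** [Str; LiS]. If $w_{tt}-\Delta w+F=0$ on an interval $J\ni t_0$, then, with $C$ independent of $J$,
$$
\|\vec w\|_{C(J;\mathcal H)}+\|w\|_{L^q(J\times\mathbb R^d)}\le C\big(\|\vec w(t_0)\|_{\mathcal H}+\|F\|_{L^{q'}(J\times\mathbb R^d)}\big). \tag{3}
$$

* **M. Riesz's theorem** [St, Ch. II]. For $1<p<\infty$, the operators $g\mapsto\int_{\varepsilon<|y|<\delta}g(\cdot+y)\,\frac{dy}y$ are bounded on $L^p(\mathbb R)$ uniformly in $0<\varepsilon<\delta$. They converge strongly as $\varepsilon\to0$.

All constants, including those implicit in $\lesssim$, depend only on $d$. The Fourier transform is unitary.

## 2. Two elementary inequalities

For a radial function $u=u(r)$ and $b\in\mathbb R$, put $\Phi_bu(s)=e^{bs}u(e^s)$ for $s\in\mathbb R$. Let $\tau_yg=g(\cdot+y)$ and $\omega=|\mathbb S^{d-1}|$. Then
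$$
\Phi_bD_y=e^{(a-b)y}\tau_y\Phi_b,\qquad \int_{\mathbb R^d}|u|^p|x|^{bp-d}\,dx=\omega\int_{\mathbb R}|\Phi_bu|^p\,ds. \tag{4}
$$
With $\nu=\frac d2-1\ge1$, define
$$
\|u\|_X^2=\int\frac{u^2}{|x|^2}\,dx=\omega\|\Phi_\nu u\|_{L^2}^2,\qquad 
\|u\|_Y^4=\int|x|^{d-3}u^4\,dx=\omega\|\Phi_au\|_{L^4}^4 .
$$

**Lemma 1.** *For radial $u\in\dot H^{1/2}$, we have $\|u\|_Y^2\lesssim\|u\|_{\dot H^{1/2}}\|u\|_X$.*

*Proof.* Fix $\chi\in C_c^\infty((\frac12,4))$ equal to $1$ on $[1,2]$. Let $Ru(r)$ be $\chi(r)$ times the mean of $u$ over the sphere $|x|=r$. The map $R$ is bounded from $L^2(\mathbb R^d)$ to $L^2(\mathbb R)$. By Hardy's inequality it is also bounded from $\dot H^1(\mathbb R^d)$ to $H^1(\mathbb R)$. Interpolation gives $\|Ru\|_{H^{1/2}}\lesssim\|u\|_{\dot H^{1/2}}$.

For radial $u$, the embedding $H^{1/4}(\mathbb R)\subset L^4(\mathbb R)$ now gives
$$
\int_{1\le|x|\le2}|x|^{d-3}u^4\,dx\lesssim\|Ru\|_{L^4}^4\lesssim\|Ru\|_{H^{1/2}}^2\|Ru\|_{L^2}^2\lesssim\|u\|_{\dot H^{1/2}}^2\int_{\frac12\le|x|\le4}\frac{u^2}{|x|^2}\,dx .
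$$
Apply this to $\lambda^{(d-1)/2}u(\lambda x)$, which has the same $\dot H^{1/2}$ norm as $u$. Both integrals acquire the same factor $\lambda$, and both annuli are dilated by $\lambda$. Cancel the factor and sum over $\lambda\in2^{\mathbb Z}$. ∎

Next we write the nonlinearity in the variable $s$. If $|x|=e^s$, $|x'|=e^{s'}$ and $\theta$ is the angle between $x$ and $x'$, then
$$
|x-x'|^2=2e^{s+s'}\big(\cosh(s-s')-\cos\theta\big).
$$
Since $2a=d-\frac32$, polar coordinates give, for radial $u$ and $w$,
$$
\langle N(u),w\rangle=B(g^2,\,g\,\Phi_aw),\qquad g=\Phi_au. \tag{5}
$$
Here, with a constant $c_d>0$,
$$
B(F,G)=\iint K(s-s')F(s)G(s')\,ds\,ds',\qquad 
K(s)=c_d\int_0^\pi\frac{\sin^{d-2}\theta}{(\cosh s-\cos\theta)^{3/2}}\,d\theta .
$$
The form $B$ is symmetric, and $B(\tau_yF,\tau_yG)=B(F,G)$.

**Lemma 2.** *We have $K\in L^1(\mathbb R)$. For $F,G\in L^2(\mathbb R)$ and $y>0$,*
$$
|B(F-\tau_yF,\,G)|\lesssim y\,\|F\|_{L^2}\|G\|_{L^2}.
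$$

In particular, the integrals in (5) converge absolutely when $\|u\|_Y$ and $\|w\|_Y$ are finite.

*Proof.* Fix $\theta\in(0,\pi)$. Let $\rho(s)=\cosh s-\cos\theta$ and $k_\theta=\rho^{-3/2}$. Since $\rho\gtrsim s^2+\theta^2$, we have $\|k_\theta\|_{L^1}\lesssim\theta^{-2}$. Also $\rho''=\cosh s\le\rho+1$ and $(\rho')^2=\cosh^2s-1\le\rho(\rho+2)$. Therefore
$$
|k_\theta''|\lesssim(1+\rho^{-1})k_\theta\lesssim\theta^{-2}k_\theta,
\qquad\text{and so}\qquad
|\widehat{k_\theta}(\sigma)|\lesssim\theta^{-2}\min\{1,(\theta\sigma)^{-2}\}.
$$
Because $d\ge4$, we have $\sin^{d-2}\theta\le\theta^2$. Integrating in $\theta$ gives $K\in L^1$ and
$$
|\widehat K(\sigma)|\lesssim\int_0^\infty\min\{1,(\theta\sigma)^{-2}\}\,d\theta=\frac2{|\sigma|}.
$$
The claim follows from Plancherel's theorem and $|1-e^{iy\sigma}|\le y|\sigma|$. ∎

## 3. The multiplier

Let $L\ge2$, and let $dm(y)=Le^{-Ly}\,dy$, a probability measure on $(0,\infty)$. Define
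$$
Tu=\lim_{\varepsilon\to0}\int_\varepsilon^\infty\frac{D_yu-D_{-y}u}{2\sinh(y/4)}\,dm(y) \tag{6}
$$
and
$$
Q(u)=\|u\|_X^2+L^2\int_0^\infty\|u-D_yu\|_X^2\,dm(y)\ \in[0,\infty].
$$
No constant below depends on $L$.

**Lemma 3 (boundedness).** *On the radial functions in each of $L^q$, $L^2$, $\dot H^{1/2}$ and $\dot H^1$, the limit (6) exists in norm, and $\|T\|\lesssim L$.*

*Proof.* Each of these spaces embeds isometrically, up to a constant factor, in $L^q(\mathbb R)$ or $L^2(\mathbb R)$, in such a way that $D_y$ becomes $e^{\alpha y}\tau_y$ with $|\alpha|\le1$:

* For $L^q$, use $\Phi_{d/q}$. Then $\alpha=a-\frac dq=\frac14-\frac1{d+1}$.
* For $\dot H^\gamma$ with $\gamma\in\{0,\frac12,1\}$, use $u\mapsto(\Phi_{\gamma+d/2}\hat u)(-s)$. Since $\widehat{D_yu}(\xi)=e^{(a-d)y}\hat u(e^{-y}\xi)$, we get $\alpha=\gamma-\frac34$.

The integral in (6) becomes
$$
L\int_{|y|>\varepsilon}\kappa(y)\,\tau_yg\,dy,\qquad \kappa(y)=\frac{e^{\alpha y-L|y|}}{2\sinh(y/4)} .
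$$
For $|y|\le1/L$ we have $|\kappa(y)-2/y|\lesssim L$. For $|y|\ge1/L$ we have $|\kappa(y)|\le2Le^{-L|y|/2}$. Thus $\kappa$ differs from $\frac2y\mathbf 1_{|y|\le1/L}$ by a function of $L^1$ norm $O(1)$. Apply Riesz's theorem and Young's inequality. ∎

**Lemma 4 (linear terms).** *For radial $u\in C_c^\infty(\mathbb R^d)$,*
$$
\langle u,Tu\rangle\le0\qquad\text{and}\qquad\langle\nabla u,\nabla Tu\rangle\gtrsim Q(u).
$$

*Proof.* We use the formula
$$
\int_0^\infty e^{-\lambda y}\cos(\sigma y)\,dy=\frac\lambda{\lambda^2+\sigma^2}>0\qquad(\lambda>0). \tag{7}
$$
Let $w=\Phi_{d/2}u$. By (4) and Plancherel's theorem,
$$
\langle u,D_yu\rangle=\omega e^{-3y/4}\int\cos(\sigma y)|\hat w(\sigma)|^2\,d\sigma .
$$
Since $\sinh(3y/4)/\sinh(y/4)=e^{y/2}+1+e^{-y/2}$, formula (7) gives
$$
\langle u,Tu\rangle=-\omega\int|\hat w(\sigma)|^2\int_0^\infty\big(e^{y/2}+1+e^{-y/2}\big)\cos(\sigma y)\,dm(y)\,d\sigma\le0 .
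$$

Now let $v=\Phi_\nu u$. Then $\Phi_{d/2}(\partial_ru)=v'-\nu v$ and $\Phi_\nu D_yu=e^{y/4}\tau_yv$. Hence
$$
\langle\nabla u,\nabla D_yu\rangle=\omega e^{y/4}\int(\sigma^2+\nu^2)\cos(\sigma y)|\hat v(\sigma)|^2\,d\sigma .
$$
By (7) and $\nu\ge1$,
$$
\langle\nabla u,\nabla Tu\rangle=\omega\int\frac{L^2(\sigma^2+\nu^2)}{L^2+\sigma^2}|\hat v|^2\,d\sigma\ge\frac\omega2\int\min\{1+\sigma^2,L^2\}\,|\hat v|^2\,d\sigma. \tag{8}
$$
On the other hand, with $z=\frac14+i\sigma$,
$$
Q(u)=\omega\int\Big(1+L^2\int_0^\infty|1-e^{zy}|^2\,dm(y)\Big)|\hat v|^2\,d\sigma .
$$
Since $|1-e^{zy}|\le e^{y/4}\min\{|z|y,2\}$ and $L\ge2$, the expression in parentheses is $\lesssim\min\{1+\sigma^2,L^2\}$. Comparing with (8) finishes the proof. ∎

**Lemma 5 (nonlinear term).** *Let $u\in\dot H^{1/2}\cap L^q$ be radial, with $N(u)\in L^{q'}$ and $Q(u)<\infty$. Then*
$$
|\langle N(u),Tu\rangle|\lesssim L^{-1}\|u\|_{\dot H^{1/2}}^2\,Q(u).
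$$

*Proof.* Fix $y>0$. Put $g=\Phi_au$ and $h=\tau_yg=\Phi_aD_yu$. Both lie in $L^4(\mathbb R)$ by Lemma 1. By (5) and the translation invariance of $B$,
$$
\langle N(u),D_yu-D_{-y}u\rangle=B(g^2,gh)-B(g^2,g\,\tau_{-y}g)=B(g^2-h^2,\,gh).
$$
Symmetry and translation invariance also give
$$
B(g^2-h^2,\,g^2+h^2)=B(g^2,g^2)-B(h^2,h^2)=0 .
$$
Subtracting half of this identity from the previous one, we obtain the key cancellation
$$
\langle N(u),D_yu-D_{-y}u\rangle=-\tfrac12B\big(g^2-\tau_y(g^2),\,(g-h)^2\big).
$$
Apply Lemma 2 and then Lemma 1. Since $\|D_yu\|_{\dot H^{1/2}}=e^{-y/4}\|u\|_{\dot H^{1/2}}\le\|u\|_{\dot H^{1/2}}$, we get
$$
|\langle N(u),D_yu-D_{-y}u\rangle|\lesssim y\,\|u\|_Y^2\|u-D_yu\|_Y^2\lesssim y\,\|u\|_{\dot H^{1/2}}^2\|u\|_X\|u-D_yu\|_X .
$$
The limit (6) exists in $L^q$, so we may pair it with $N(u)\in L^{q'}$. As $y\le4\sinh(y/4)$, this gives
$$
|\langle N(u),Tu\rangle|\lesssim\|u\|_{\dot H^{1/2}}^2\,\|u\|_X\int_0^\infty\|u-D_yu\|_X\,dm(y).
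$$
Finally, $\|u\|_X\le Q(u)^{1/2}$, and the last integral is at most $L^{-1}Q(u)^{1/2}$ by the Cauchy–Schwarz inequality. ∎

## 4. Proof of the Theorem

### Step 0. The standard local estimates

Let $\vartheta=q/(3q')=\frac{d+3}{3(d-1)}\in(0,1)$. Define $\ell$ and $Z$ by
$$
\frac1\ell=\frac\vartheta q+(1-\vartheta)\frac{d-1}{2d},\qquad Z=L_t^{3q'}L_x^\ell .
$$
On any time interval, Hölder's inequality and the embedding $\dot H^{1/2}\subset L^{2d/(d-1)}$ give
$$
\|u\|_Z\lesssim\|u\|_{L^q_{t,x}}^\vartheta\|u\|_{L_t^\infty\dot H^{1/2}}^{1-\vartheta}. \tag{9}
$$
We have $2<\ell<q$ and $\frac1{3q'}+\frac d\ell=\frac{d-1}2$. It follows that $\frac1\beta:=\frac2\ell+\frac3d-1$ is positive and that $\frac1\beta+\frac1\ell=\frac1{q'}$. By the Hardy–Littlewood–Sobolev inequality, convolution with $|x|^{-3}$ maps $L^{\ell/2}$ to $L^\beta$. Hence
$$
\|N(u)-N(w)\|_{L^{q'}_{t,x}}\lesssim(\|u\|_Z+\|w\|_Z)^2\|u-w\|_Z. \tag{10}
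$$

These estimates give local existence for any data in $\mathcal H$. Indeed, by (3) and (9) the free wave has finite $Z$ norm, so this norm is small on a short interval. By (3), (9) and (10), the Duhamel map is then a contraction on a small ball of $Z$. Its fixed point is a solution by (3).

### Step 1. The monotonicity formula

Let $u$ be as in the Theorem, let $J=[t_1,t_2]\subset I$, and put $F=\mu N(u)$. By (9) and (10), $F\in L^{q'}(J\times\mathbb R^d)$. We claim that for every $L\ge2$,
$$
\int_JQ(u)\,dt\lesssim L\sup_{t\in J}\|\vec u(t)\|_{\mathcal H}^2+\Big|\int_J\langle F,Tu\rangle\,dt\Big|. \tag{11}
$$

This is a statement about the linear equation $u_{tt}-\Delta u+F=0$. Suppose first that $F$ and the data at $t_1$ are radial, smooth and compactly supported. Then the same is true of $u$ on $J\times\mathbb R^d$. By Lemmas 3 and 4, for some $c>0$,
$$
\frac d{dt}\langle u_t,Tu\rangle=\langle u_t,Tu_t\rangle-\langle\nabla u,\nabla Tu\rangle-\langle F,Tu\rangle\le-c\,Q(u)-\langle F,Tu\rangle .
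$$
Also $|\langle u_t,Tu\rangle|\le\|u_t\|_{\dot H^{-1/2}}\|Tu\|_{\dot H^{1/2}}\lesssim L\|\vec u\|_{\mathcal H}^2$. Integrating over $J$ gives (11) in this case.

In general, approximate $\vec u(t_1)$ in $\mathcal H$, and $F$ in $L^{q'}(J\times\mathbb R^d)$, by radial, smooth, compactly supported functions. Let $u_n$ be the corresponding solutions of the linear equation. By (3), $\vec u_n\to\vec u$ in $C(J;\mathcal H)$ and $u_n\to u$ in $L^q(J\times\mathbb R^d)$. Since $T$ is bounded on radial functions in $L^q$, the right side of (11) passes to the limit.

Along a subsequence, $u_n\to u$ almost everywhere. Then also $D_yu_n\to D_yu$ almost everywhere, for each $y$. Fatou's lemma gives $\int_JQ(u)\,dt\le\liminf\int_JQ(u_n)\,dt$, which proves (11).

### Step 2. Proof of (a)

The right side of (11) is finite, so $\int_JQ(u)\,dt<\infty$. Thus Lemma 5 applies to $u(t)$ for almost every $t\in J$. Inserting it in (11) gives
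$$
\int_JQ(u)\,dt\le C_0LM^2+\frac{C_0M^2}L\int_JQ(u)\,dt,
$$
with $C_0$ depending only on $d$. Choose $L=2+2C_0M^2$ and absorb the last term. Then
$$
\int_J\|u\|_X^2\,dt\le\int_JQ(u)\,dt\le2C_0LM^2\lesssim M^2(1+M^2).
$$
Letting $J$ increase to $I$ proves the first estimate in (a).

At each time, Hölder's inequality and Lemma 1 give
$$
\int|u|^q\,dx\le\Big(\int|x|^{d-3}u^4\,dx\Big)^{\frac2{d-1}}\Big(\int\frac{u^2}{|x|^2}\,dx\Big)^{\frac{d-3}{d-1}}\lesssim M^{\frac4{d-1}}\|u\|_X^2 .
$$
Since $2+\frac4{d-1}=q$, integrating in time proves the second estimate.

### Step 3. Proof of (b)

By (a), (9) and (10), we have $N(u)\in L^{q'}(I\times\mathbb R^d)$. For $t<t'$ in $I$, Duhamel's formula and (3) give
$$
\|V(-t')\vec u(t')-V(-t)\vec u(t)\|_{\mathcal H}\lesssim\|N(u)\|_{L^{q'}([t,t']\times\mathbb R^d)} .
$$
So $V(-t)\vec u(t)$ has limits $\vec u_+$ and $\vec u_-$ in $\mathcal H$ as $t$ tends to $\sup I$ and $\inf I$, respectively.

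Suppose that $t_+=\sup I$ is finite. Then $\vec u(t)\to V(t_+)\vec u_+$ as $t\uparrow t_+$, and $u$ lies in $L^q_{t,x}$ up to time $t_+$ by (a). By Step 0 there is a local solution with data $V(t_+)\vec u_+$ at time $t_+$. Joining it to $u$ extends $u$ beyond $t_+$, which contradicts maximality.

Hence $\sup I=+\infty$, and in the same way $\inf I=-\infty$. Since $V(t)$ is unitary, $\|\vec u(t)-V(t)\vec u_\pm\|_{\mathcal H}\to0$ as $t\to\pm\infty$. ∎
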